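\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathcal F}
\newcommand{\WW}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\newcommand{\tO}{\tilde O}
\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{An asymptotic formula for projections of the cube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an asymptotic formula for the volume of the projection of $[-1,1]^N$ onto any incoherent subspace whose dimension is proportional to $N$. We use it to find the largest projection in these dimensions, up to a factor $1+o(1)$. The largest projection exceeds the average one by an explicit factor between $e^{3/8}$ and $2e^{1/4}/\sqrt3$.
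\end{abstract}

\section{Main results}

We study the shadows of the cube $B_\infty^N=[-1,1]^N$ on subspaces of large dimension. For $E$ in the Grassmannian $G_{N,n}$, let $P_E$ be the orthogonal projection onto $E$ and let
\[
Z(E)=|P_EB_\infty^N|
\]
be the $n$-dimensional volume of the shadow. Throughout, $N\to\infty$ (possibly along a subsequence) and $n/N\to\alpha\in(0,1)$. The mean of $Z$ under Haar measure satisfies
\begin{equation}\label{mean}
\EE Z\sim 2^n\binom Nn^{1/2}\Bigl(\frac{2N}{\pi n(N-n)}\Bigr)^{1/4}.
\end{equation}

Our aim is to evaluate $Z(E)$ for an individual subspace. Call a sequence $E=E(N)$ \emph{incoherent} if, for some fixed $\varepsilon>0$ and all large $N$, the entries of $P_E-\frac nNI$ are at most $N^{-\varepsilon}$ in absolute value. Set
\begin{equation}\label{S}
S=\frac{NP_E-nI}{\sqrt{n(N-n)}}.
\end{equation}
Let $x\in\R^N$ be the diagonal of $S$. Let $Q$ be the matrix with zero diagonal and $Q_{ab}=S_{ab}^2$ for $a\ne b$. Let $R=\Pi Q\Pi$, where $\Pi$ is the projection onto the hyperplane orthogonal to $\one=(1,\dots,1)$. Finally, put
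\[
f(q)=\frac12\log\frac{1-q}{1-q/2}+\frac q4+\frac{q^2}8,
\]
\[
\FF(E)=\exp\Bigl(\frac38-\frac18\ip{x}{(I-R/2)^{-1}x}+\tr f(R)\Bigr),
\]
with $\FF(E)=0$ if $R$ has an eigenvalue $\gr1$.

\begin{theorem}\label{formula}
For every incoherent sequence of subspaces,
\[
\frac{Z(E)}{\EE Z}=\FF(E)+o(1)\quad\text{as }N\to\infty.
\]
\end{theorem}

The second theorem concerns all subspaces. Since $2^{-\dim E}Z(E)$ is unchanged when $E$ is replaced by $E^\perp$ \cite{McMullen,CF}, it is enough to state it for $\alpha\ls1/2$.

\begin{theorem}\label{max}
Let $0<\alpha\ls1/2$ and $\rho=\alpha/(1-\alpha)$. Then
\[
\max_{E\in G_{N,n}}\frac{Z(E)}{\EE Z}\longrightarrow
e^{3/8}\max\Bigl\{1,\ \sqrt{\frac{2+2\rho}{2+\rho}}\;e^{-\rho/4+\rho^2/8}\Bigr\}
\quad\text{as }N\to\infty.
\]
\end{theorem}

The second entry in the braces is $e^{f(-\rho)}$. It exceeds $1$ exactly when $\alpha>\alpha_*=0.394\ldots$, and the best subspaces change at this point. If the vectors $P_Ee_a$ form an equiangular tight frame, then $x=0$ and $R=-\Pi/(N-1)$, so $\FF(E)\to e^{3/8}$. Such frames are therefore asymptotically optimal for $\alpha\ls\alpha_*$, but not for $\alpha_*<\alpha\ls1/2$. In the latter range one does better with a union of two nearly unbiased tight frames.

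For example, let $E\subset\R^{2n}$ be the graph of an orthogonal matrix $O$. Then $2^{-n/2}Z(E)$ is the sum of the absolute values of all minors of $O$. If $\sqrt n\,O$ is a Hadamard matrix, then $x=0$ and the only non-zero eigenvalue of $R$ is $-1$. The two theorems give the following.

\begin{corollary}
The sum of the absolute values of all minors of an $n\times n$ orthogonal matrix is at most $(1+o(1))\,e^{1/4}\sqrt{8/(3\pi n)}\;2^{3n/2}$. Every sequence of normalized Hadamard matrices attains this bound asymptotically.
\end{corollary}

For fixed $n$, G. Paouris, P. Pivovarov and J. Zinn \cite{PPZ} proved that $Z$ is asymptotically normal under Haar measure. Further limit theorems, for fixed dimension or codimension, appear in \cite{KPT,APS,PTT}. Theorem \ref{formula} treats deterministic subspaces of proportional dimension. Its error term is not fine enough to describe fluctuations under Haar measure.

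The problem of finding the largest projection goes back to G. D. Chakerian and P. Filliman \cite{CF}. They solved it for $\min(n,N-n)\ls2$ and proved that $Z\ls2^n\binom Nn^{1/2}$ in general. See \cite{Filliman,Ivanov} for later work and \cite[Chapter 2]{Zong} and \cite{NT} for surveys. In proportional dimension we know of no published improvement of this upper bound, which is too large by a factor of order $N^{1/4}$. Formulas similar in spirit to Theorem \ref{formula}, obtained by other methods, are due to A. Barvinok and J. Hartigan for volumes of polyhedra \cite{BH} and to P. McCullagh for permanents \cite{McCullagh}.

The argument of \cite{PPZ} uses a U-statistic of order $n$, and here that order is comparable to the sample size. We lower the dimension one step at a time, projecting the zonotope $P_EB_\infty^N$ along one of its generators chosen at random. The eigenvalues of $R$ then follow the equation $\dot q=-q(1-q)$. The vector $x$ remains random, but its effect is captured by an exponential martingale. When the dimension reaches a small power of $N$, the zonotope is nearly extremal in Urysohn's inequality, and this determines its volume. For Theorem \ref{max}, we show that maximizers may be taken to be incoherent and then solve a spectral problem for matrices with non-negative entries.

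\section{Preliminaries}

We write $\norm\cdot_2$ for the Euclidean and Hilbert--Schmidt norms, $\norm\cdot$ for the operator norm, $\circ$ for the entrywise product and $D_y$ for the diagonal matrix with diagonal $y$. The letters $c,C$ denote positive constants independent of $N$, and $\ell=\log N$. Passing to $E^\perp$ changes $S$ to $-S$ and preserves $\FF$, so we assume from now on that $n\ls N/2$.

\subsection{Zonotopes and determinantal measures}

Let $P$ be an orthogonal projection in $\R^M$, of rank $k$ and corank $r=M-k$. The volume of $PB_\infty^M$ is $2^k\sum_{|F|=k}\sqrt{\det P_F}$, where $P_F$ denotes a principal submatrix \cite{McMullen}. We normalize it as
\[
z(P)=\binom Mk^{-1/2}\sum_{|F|=k}\sqrt{\det P_F},
\]
and let $z^*(k,r)$ be the maximum of $z(P)$. The mean absolute determinant of a $k\times k$ standard Gaussian matrix is
\[
a_k=\prod_{j\ls k}\EE\chi_j\sim\sqrt{k!}\,\Bigl(\frac2{\pi k}\Bigr)^{1/4}.
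\]
For Haar distributed $P$, the Gaussian representation (see \cite[\S4]{PPZ}) gives $\EE\sqrt{\det P_F}=a_ka_r/a_M$, and hence (\ref{mean}).

The numbers $\mu_P(F)=\det P_F$ form a probability measure on $k$-sets, and $\mu_P\{F\supset J\}=\det P_J$. Given $i\in F$, the set $F\setminus\{i\}$ has law $\mu_{P/i}$, where $P/i$ is the projection
\[
P/i=\bigl(P_{ab}-P_{ai}P_{ib}/P_{ii}\bigr)_{a,b\ne i}.
\]
The complement of $F$ has law $\mu_{I-P}$. See \cite{Lyons} for these facts. If $\nu$ is the uniform measure on $k$-sets and $H(\mu,\nu)=\sum\sqrt{\mu\nu}$ is the Hellinger affinity, then $z(P)=H(\mu_P,\nu)\ls1$.

\begin{proposition}\label{basic}
\begin{itemize}
\item[(1)] $z(P)=\frac1M\sum_i\sqrt{MP_{ii}/k}\;z(P/i)$, where terms with $P_{ii}=0$ are omitted.
\item[(2)] $z^*(k,r)$ is non-increasing in $k$ and in $r$.
\item[(3)] Let $|J|\ls\min(k,r)$ and let $\mu_P^J,\nu^J$ be the laws of $F\cap J$. Then
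\[
z(P)\ls H(\mu_P^J,\nu^J)\,z^*(k-|J|,r-|J|).
\]
\end{itemize}
\end{proposition}

\begin{proof}
For (1), use $\det P_F=P_{ii}\det(P/i)_{F\setminus\{i\}}$ for each $i\in F$. Part (2) follows from (1), the Cauchy--Schwarz inequality and $z(P)=z(I-P)$. For (3), condition both measures on $F\cap J$ and apply (2).
\end{proof}

Suppose that $k\ls r$. Define $S,x,Q,\Pi,R$ as in \S1, with $(M,k)$ in place of $(N,n)$. Let $A=S-D_x$, so that $Q=A\circ A$, and put $\xi=\sqrt{r/k}$ and $\tau=\xi-1/\xi$. Then $P=\frac kM(I+\xi S)$, $\ip x\one=0$, $\norm A\ls2\xi$ and $S^2=I+\tau S$. The last identity reads
\begin{equation}\label{square}
(A^2)_{ab}=(\tau-x_a-x_b)A_{ab}\quad(a\ne b),\qquad
Q\one=\one+\tau x-x\circ x.
\end{equation}
In particular,
\begin{equation}\label{normQ}
\norm R\ls\norm Q\ls1+\xi\norm x_\infty.
\end{equation}

\subsection{The function $f$}

The Taylor series of $f$ shows that
\begin{equation}\label{psi}
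-f(q)\gr\psi(q):=\frac{q^2}{16}+\frac{7q^3}{48}\qquad(0\ls q<1).
\end{equation}
The derivative of $t\mapsto f(-t)$ is $t(t^2+2t-1)/(4(1+t)(2+t))$, so this function first decreases and then increases on $[0,1]$. One has $f(-0.65)\approx-6\cdot10^{-6}<0$ and $f(-1)<0.019$. Hence $f\ls0$ on $[-0.65,1)$, and Taylor's formula at $-0.65$ gives
\begin{equation}\label{taylor}
f(-0.65-u)\ls0.027u+0.069u^2+0.029u^3\ls0.06u\qquad(0\ls u\ls0.35).
\end{equation}
Since $0.019<0.65^3/8$, we also have
\begin{equation}\label{coercive}
f(q)+q^3/8\ls-cq^2\qquad(-1-c\ls q<1).
\end{equation}

\subsection{Freedman's inequality}

We use the following special case of \cite{Freedman}. Here $\Delta Y_j=Y_{j+1}-Y_j$, and $\EE_j$ is the conditional expectation at step $j$.

\begin{theorem}\label{freedman}
Let $h_j>0$ and $\sum h_j\ls\ell$. Let $(Y_j)$ be adapted, with $|\Delta Y_j|\ls v$ and $\EE_j(\Delta Y_j)^2\ls h_jv^2$. Then, with probability at least $1-2e^{-c\ell^2}$,
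\[
\Bigl|Y_j-Y_0-\sum_{l<j}\EE_l\Delta Y_l\Bigr|\ls v\ell^2\quad\text{for all }j.
\]
\end{theorem}

\subsection{Near equality in Urysohn's inequality}

For a probability measure $\mu$ on $S^{K-1}$, let $D(\mu)=\EE|\det[\theta_1\cdots\theta_K]|$, where the $\theta_j$ are independent with law $\mu$.

\begin{proposition}\label{urysohn}
Let $K\to\infty$ and suppose that $s=\ip{\theta_1}{\theta_2}$ satisfies
\[
\EE s^2=K^{-1}+o(K^{-2}),\quad \EE s^4\sim3K^{-2},\quad
\mathbb P(|s|>K^{-2/5})=o(K^{-3}).
\]
Then $D(\mu)\sim\sqrt{K!}\,K^{-K/2}(2e/(\pi K))^{1/4}$.
\end{proposition}

\begin{proof}
The uniform measure $\sigma$ satisfies the hypotheses, and $D(\sigma)=a_K/(\EE\chi_K)^K$ has the stated asymptotics. The zonoid with support function $\int|\ip\theta y|\,d\mu(\theta)$ has volume $2^KD(\mu)/K!$, and its mean width does not depend on $\mu$. Thus $D(\mu)\ls D(\sigma)$ by Urysohn's inequality \cite{Schneider}.

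For the converse, let $\varphi$ and $\Phi$ be the standard Gaussian density and distribution function, and put $\Lambda_\mu(y)=\int\varphi(\ip\theta y)\theta\theta^Td\mu(\theta)$. By the Cauchy--Binet formula and a linear change of variables,
\[
\int_{\R^K}\det\Lambda_\mu(y)\,dy=D(\mu)/K!.
\]
The matrix $\Lambda_\sigma(y)$ is the derivative of the map $y\mapsto\varrho(t)y/t$, where $t=\norm y_2$ and $\varrho(t)=\int\ip\theta{e_1}\Phi(t\ip\theta{e_1})\,d\sigma$. Its eigenvalues are $\varrho(t)/t$ on $y^\perp$ and $\varrho'(t)$ on $\R y$. For $t\gr\sqrt K$ we have $\varrho(t)\asymp K^{-1/2}$ and $\varrho'(t)\asymp\sqrt K/t^3$, so $1-\varrho(t)/\varrho(\infty)\asymp K/t^2$. The ball of radius $t$ carries the fraction $(\varrho(t)/\varrho(\infty))^K$ of $\int\det\Lambda_\sigma$. Hence the shell $K/L\ls t\ls LK$ carries all but an arbitrarily small fraction, if $L$ is a large constant.

Fix such a $t$, let $y$ be uniform on $tS^{K-1}$, and set $X=\Lambda_\sigma^{-1/2}\Lambda_\mu\Lambda_\sigma^{-1/2}-I$. Since $\det(I+X)\gr0$, it suffices to show that $\det(I+X)\to1$ in probability, uniformly in $t$. This follows if $\EE\norm X_2^2$ and $\EE(\tr X)^2$ tend to zero.

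By rotation invariance, $\EE\tr X$ does not depend on $\mu$, so it vanishes. Therefore
\begin{equation}\label{kernels}
\EE\norm X_2^2=\EE\kappa_1(s)-K,\qquad \EE(\tr X)^2=\EE\kappa_2(s)-K^2,
\end{equation}
where, with $u_j=\ip{\theta_j}y$ and $b_{ij}=\ip{\theta_i}{\Lambda_\sigma^{-1}\theta_j}$,
\[
\kappa_1(s)=\EE_y\,\varphi(u_1)\varphi(u_2)b_{12}^2,\qquad
\kappa_2(s)=\EE_y\,\varphi(u_1)\varphi(u_2)b_{11}b_{22}.
\]
We have $b_{ij}=\sqrt K(c_1K\ip{\theta_i}{\theta_j}+c_2u_iu_j)$ with bounded $c_1,c_2$ depending only on $t$ and $K$. So both kernels are even and $O(K^3)$. The pair $(u_1,u_2)$ has density
\[
\frac{K-2}{2\pi t^2\sqrt{1-s^2}}\Bigl(1-\frac{u_1^2+u_2^2-2su_1u_2}{t^2(1-s^2)}\Bigr)_+^{(K-4)/2}.
\]
Differentiating under the integral, we see that on $[-1/2,1/2]$ the kernels and their first six derivatives are $O(K^2)$. For $|s|\ls K^{-2/5}$, each kernel is thus within $O(K^{-2/5})$ of an even quartic polynomial with coefficients $O(K^2)$. By the hypotheses, the quantities in (\ref{kernels}) differ by $o(1)$ from their values for $\mu=\sigma$, which are zero.
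\end{proof}

\section{Successive projections}

Let $K=\lfloor N^{\min(\varepsilon,1/4)}\rfloor$ and $\delta=K^{-1/2}$. In this section $P$ has corank $r=N-n$ and rank $k\in[K,n]$. Put
\[
h=\frac{\xi^2}M=\frac1k-\frac1M,\qquad \gamma=\frac{\xi\tau}M=h-\frac1M,
\]
so that $1/M\ls h\ls\delta^2$. We also write
\[
m_d=\tr R^d,\quad B=(I-R/2)^{-1},\quad G=\ip x{Bx},\quad g=RBx,\quad V_a=\xi^2\norm{Qe_a}_2^2.
\]
We call $P$ \emph{regular} if
\begin{equation}\label{regular}
\xi\max_{a,b}|S_{ab}|\ls\delta\ell^5,\qquad \max_aV_a\ls\delta^2\ell^2,\qquad G\ls\ell^5,\qquad m_2\ls\sqrt\ell.
\end{equation}
The notation $X\lesssim Y$, or $X=\tO(Y)$, means $\norm X_2\ls\ell^CY$ for large $N$. Let $e_0=\one/\sqrt M$. By (\ref{square}) and (\ref{normQ}), a regular $P$ satisfies
\begin{equation}\label{split}
\norm Q\ls1+\tO(\delta),\qquad \tfrac12\norm x_2^2\ls G\ls3\norm x_2^2,\qquad Q=e_0e_0^T+R+\tO(\sqrt h).
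\end{equation}

\subsection{One step}

Let $P$ be regular with $k>K$, and let $i$ be uniform on $\{1,\dots,M\}$. Primes refer to $P/i$, and $\Delta$ denotes the change on passing from $P$ to $P/i$. We extend $x'$ and $R'$ by zeros in the $i$-th coordinate.

\begin{proposition}\label{step}
\begin{itemize}
\item[(1)] Let $\phi$ be analytic and bounded by a fixed constant on a fixed disc $|q|<\beta$, $\beta>1$, with $\phi(q)=\phi_2q^2+O(q^3)$. Then $Y=\tr\phi(R)$ satisfies $\Delta Y\lesssim\delta$, $\EE(\Delta Y)^2\lesssim h\delta^2$ and
\[
\EE\Delta Y=-h\tr\bigl(R(I-R)\phi'(R)\bigr)+4h\phi_2(1+m_3)+\tO(h\delta).
\]
\item[(2)] We have $\Delta G\lesssim\delta$, $\EE(\Delta G)^2\ls Ch\ell^5$ and
\[
\EE\Delta G=h\bigl(-\norm x_2^2+\ip xg+\tfrac14\norm g_2^2+\tr R^2B\bigr)+\tO(h\delta).
\]
\item[(3)] For $0\ls\lambda\ls1$,
\begin{multline*}
\EE\sqrt{1+\xi x_i}\,e^{-\lambda\Delta G/8}\\
=1-\frac h8\Bigl((1-\lambda)\norm x_2^2+\frac{\lambda(1-\lambda)}4\norm g_2^2+\lambda\tr R^2B\Bigr)+\tO(h\delta).
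\end{multline*}
\end{itemize}
\end{proposition}

\begin{proof}
Put $v=Ae_i$, $w=Qe_i$, $u=Re_i$, $U=D_vAD_v$ and $\vartheta_i=\xi/(1+\xi x_i)$. The size of the step is measured by $s=\xi(\norm w_2+|x_i|)+\sqrt h$, which satisfies
\[
s\lesssim\delta,\qquad \EE s^2\lesssim h,\qquad h\ls\delta s.
\]
Write $X\approx Y$ if $\EE\norm{X-Y}_2^2\lesssim h\delta^2$. Anything of size $\tO(\delta s)$ is $\approx0$. In a product of two factors of size $\tO(s)$, replacing a factor by an $\approx$-equivalent one changes the mean by $\tO(h\delta)$.

On the indices other than $i$, the matrix $S'$ is $\sqrt\kappa(S-\vartheta_ivv^T)$ plus a multiple of the identity, where
\[
\kappa=\frac k{k-1}\Bigl(\frac{M-1}M\Bigr)^2=1+\gamma+O(h^2).
\]
Let $p=\Pi e_i/\norm{\Pi e_i}_2$ and $\Pi_i=\Pi-pp^T$. Since $x'$ is orthogonal to $\one$ and $e_i$,
\begin{equation}\label{update}
x'=\sqrt\kappa\,\Pi_i(x-\vartheta_iw),\qquad
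R'=\kappa\,\Pi_i\bigl(R-2\vartheta_iU+\vartheta_i^2ww^T-\vartheta_i^2D_w^2\bigr)\Pi_i.
\end{equation}
By (\ref{square}), both $R_{ii}$ and $\ip pw$ are $O(1/M)$, and $\xi(\Pi_iw-u)\lesssim h$. Also $\norm U_2^2=\ip w{Qw}$. It follows that $\xi u$, $\Delta x$ and $\Delta R$ are $\tO(s)$.

\emph{Estimates for $U$.} For any fixed vector $y$ we have $\norm{AD_yA}_2\ls C\xi\norm y_2$, and so
\begin{equation}\label{schur}
A\circ(AD_yA)\lesssim\delta\norm y_2.
\end{equation}
The $i$-th column of this matrix is $Uy$. For any fixed matrix $X$ we have $\tr XU=\ip v{(X\circ A)v}$, where $\norm v_2\ls2$ and $(X\circ A)A\lesssim\delta\norm X_2$. Consequently
\begin{equation}\label{noise}
\xi^2\EE\norm{Uy}_2^2\lesssim h\delta^2\norm y_2^2,\qquad
\xi^2\EE(\tr XU)^2\lesssim h\delta^2\norm X_2^2.
\end{equation}
In particular $\xi Ue_0\approx0$ and $\xi UR\approx0$. Since $Ue_i=0$, (\ref{update}) gives
\begin{equation}\label{leading}
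\Delta x\approx-x_ie_i-\xi u,\qquad \Delta R\approx-2\xi U-e_iu^T-ue_i^T.
\end{equation}

\emph{Mean increments.} We claim that, with errors $\tO(h\delta)$,
\begin{align*}
\EE\Pi_ix&=(1-\tfrac1M)x,&\EE\Pi_iR\Pi_i&=(1-\tfrac2M)R,\\
\EE\vartheta_i\Pi_iw&=\gamma x-hRx,&\EE\vartheta_i\Pi_iU\Pi_i&=\gamma R,\\
\EE\vartheta_i^2\Pi_iww^T\Pi_i&=hR^2,&\EE\vartheta_i^2\Pi_iD_w^2\Pi_i&=0.
\end{align*}
Note that $\EE pp^T=\Pi/(M-1)$. Moreover, if $c_i=O(h)$, then $\EE c_ip$ and $\EE c_ipp^T$ are $O(h/\sqrt M)$ in $\norm\cdot_2$. This proves the first line and allows us to replace $\Pi_i$ by $\Pi$ in the third formula. The same replacement is allowed in the fourth and sixth, because $\norm{Up}_2=\norm{Ue_0}_2/\sqrt{M-1}$ and $\norm{D_w^2p}_2\ls2\norm w_2^2/\sqrt M$.

Write $\vartheta=\xi\one-\xi^2\tilde x$, where $\tilde x=x+\tO(\delta)$. We have
\[
\EE\vartheta_iw=\tfrac1MQ\vartheta,\qquad \EE\vartheta_iU=\tfrac1MA\circ(AD_\vartheta A).
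\]
The second line now follows from (\ref{square}) and (\ref{schur}). The fifth formula follows from $\vartheta_i\Pi_iw\approx\xi u$. The sixth holds because $\EE\vartheta_i^2D_w^2$ is diagonal with entries $O(h\norm{Qe_a}_2^2)$. This proves the claim, and hence
\begin{equation}\label{means}
\begin{split}
\EE\Delta x&=-(\tfrac\gamma2+\tfrac1M)x+hRx+\tO(h\delta),\\
\EE\Delta R&=-(\gamma+\tfrac2M)R+hR^2+\tO(h\delta).
\end{split}
\end{equation}

\emph{Proof of (1).} For $d\gr2$,
\[
\Delta m_d=d\tr(R^{d-1}\Delta R)+\frac d2\sum_{a+b=d-2}\tr(R^a\,\Delta R\,R^b\,\Delta R)+\tO(s^3).
\]
We have $(R^a)_{ii}\lesssim s^2$ for $a\gr1$. Thus $\Delta m_d\approx0$ by (\ref{noise}) and (\ref{leading}). To find the mean, insert (\ref{leading}) in the quadratic term. The part $e_iu^T+ue_i^T$ contributes $d(R^d)_{ii}+\tO(s^4)$. If $d\gr3$, every term involving $U$ contains $UR$ or $RU$ and may be dropped. If $d=2$, the terms involving $U$ sum to $4\xi^2\norm U_2^2$, whose mean is $4h\tr Q^3=4h(1+m_3)+\tO(h\delta)$. Together with (\ref{means}), this gives
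\[
\EE\Delta m_d=-dh(m_d-m_{d+1})+4h(1+m_3)1_{\{d=2\}}+\tO(h\delta).
\]
The bounds depend on $d$ through a factor at most $d^C(1+\tO(\delta))^d$, so we may sum the power series of $\phi$.

\emph{Proof of (2).} Let $y=Bx=x+g/2$ and $\zeta=\Delta x+\frac12(\Delta R)y$. Then $x'=(I-R'/2)y+\zeta$, and so
\[
\Delta G=2\ip y{\Delta x}+\tfrac12\ip y{(\Delta R)y}+\ip\zeta{B'\zeta}.
\]
Since $g_i=\ip uy$, both $\xi g_i$ and $\xi y_i$ are $\tO(s)$. By (\ref{noise}) and (\ref{leading}),
\begin{equation}\label{dG}
\Delta G\lesssim s,\qquad \Delta G\approx-2\xi g_i,\qquad \zeta\approx-y_ie_i-\xi u.
\end{equation}
This gives the first two assertions. Next, $B=I+BR/2$ and $(BR)_{ii}=R_{ii}+\frac12\ip u{Bu}\lesssim s^2$. Therefore
\[
\EE\ip\zeta{B'\zeta}=\norm y_2^2/M+h\tr R^2B+\tO(h\delta).
\]
By (\ref{means}), the two linear terms have mean $-(\gamma+\frac2M)\norm y_2^2+2h\ip xg+\frac h2\norm g_2^2+\tO(h\delta)$. Add these and substitute $y=x+g/2$.

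\emph{Proof of (3).} The random variable in question equals
\[
1+\frac{\xi x_i}2-\frac{\xi^2x_i^2}8-\frac{\lambda\Delta G}8-\frac{\lambda\xi x_i\Delta G}{16}+\frac{\lambda^2(\Delta G)^2}{128}+\tO(s^3).
\]
Take expectations, using $\sum x_i=0$, part (2) and (\ref{dG}).
\end{proof}

We also need to follow individual entries.

\begin{proposition}\label{entries}
There are functions $d_{ab}$ and $d_a$ of $i$ such that $\Delta(\xi S_{ab})=d_{ab}$ for $i\notin\{a,b\}$, $\Delta V_a\ls d_a$ for $i\ne a$, and
\begin{gather*}
d_{ab}\lesssim\delta^2,\qquad \EE d_{ab}^2\ls Ch\delta^2\ell^2,\qquad \EE d_{ab}=\xi S_{ab}/M+O(h\delta\ell^{7/2}),\\
d_a\lesssim\delta^3,\qquad \EE d_a^2\lesssim h\delta^5,\qquad \EE d_a\ls\bigl(\tfrac3M-h+6h\norm R\bigr)V_a+Ch\delta^2.
\end{gather*}
\end{proposition}

\begin{proof}
Since $P=\frac kM(I+\xi S)$, we may take
\[
d_{ab}=\bar h(I+\xi S)_{ab}-(1+\bar h)\xi\vartheta_iA_{ai}A_{bi},\qquad \bar h=\frac{hk}{k-1}.
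\]
We have $\xi^2\sum_iA_{ai}^2A_{bi}^2\ls\delta^2\ell^2$, which bounds the second moment. By Cauchy--Schwarz, replacing $\vartheta_i$ by $\xi$ changes the mean by at most $Ch\delta\ell\norm x_2$. The mean then follows from (\ref{square}).

Define $d_a$ by
\[
V_a+d_a=\frac{k\kappa^2}{k-1}\;\xi^2\sum_{b\ne a}(A_{ab}-\vartheta_iA_{ai}A_{bi})^4.
\]
The first factor is $1+h+1/M+2\gamma+O(h^2)$. Expand the rest in powers of $\vartheta_i$. By H\"older's inequality, the term of degree $j$ is $\tO(|\xi A_{ai}|^j\delta^2)$. The terms of degree $3$ and $4$ therefore have mean $\tO(h\delta^3)$. By (\ref{split}), the term of degree $2$ has mean
\[
6h\xi^2(Q^3)_{aa}+\tO(h\delta^3)\ls6h\norm RV_a+Ch\delta^2.
\]
The linear term is $-4\vartheta_iA_{ai}y_i$, where now $y_i=\xi^2\sum_bA_{ab}^3A_{bi}$. We have $\norm y_\infty\lesssim\delta^2$ and $\norm y_2\ls2\xi^3(\sum_bA_{ab}^6)^{1/2}\lesssim\xi\delta^2$. Hence
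\[
\sum_iA_{ai}^2y_i^2\ls\norm{Qe_a}_2\norm y_\infty\norm y_2\lesssim\delta^5.
\]
This bounds the second moment. It also shows that replacing $\vartheta_i$ by $\xi$ changes the mean by $\tO(h\delta^{5/2})$. After that replacement the mean is $-4\gamma V_a+\tO(h\delta^3)$, by (\ref{square}). Adding the terms proves the proposition.
\end{proof}

\subsection{The trajectory}

Let $P_0=P_E$ be incoherent, with $\norm x_2+\norm Q_2\ls L$ for a constant $L$. Put $P_{j+1}=P_j/i_j$, where $i_j$ is a uniformly chosen remaining index. We attach $j$ to the quantities associated with $P_j$. The natural time is
\begin{equation}\label{time}
t_j=\sum_{l<j}h_l=\log\frac{n(N-j)}{N(n-j)}+o(1)\ls\ell\qquad(j\ls n-K).
\end{equation}
The flow of $\dot q=-q(1-q)$ is $\Theta_t(q)=q/(q+(1-q)e^t)$. Set
\[
\Gamma_j=\frac18\sum_{l<j}h_l\tr R_l^2B_l,\qquad \chi(q)=\frac{q^3(7-3q)}{8(2-q)}.
\]

Fix $T\gr1$ and let $j_T$ be the first index with $t_j\gr T$. We consider the \emph{short run}, which ends at $j_1=j_T$. If $\tr\Theta_T(R_0)^4\ls10^{-4}$, we also consider the \emph{long run}, which ends at $j_1=n-K$. In either case, let $j_*$ be the first index at which one of the following occurs: $j=j_1$; $P_j$ is not regular; $j\gr j_T$ and $\norm{R_j}>1/6$. The process is stopped at $j_*$.

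\begin{proposition}\label{path}
There is an event $\Omega$ of probability at least $1-e^{-c\ell^2}$ on which $j_*=j_1$ and the following hold uniformly for $j\ls j_1$.
\begin{itemize}
\item[(1)] $P_j$ is regular, and $m_2(j)$ is bounded by a constant depending only on $L$.
\item[(2)] $\tr\phi(R_j)=\tr\phi(\Theta_{t_j}(R_0))+o(1)$ for $j\ls j_T$ and $\phi\in\{\chi,q^4\}$.
\item[(3)] $m_4(j)\ls m_4(j_T)e^{-3(t_j-t_{j_T})}+\tO(\delta)$ for $j\gr j_T$.
\item[(4)] $\Gamma_j=\frac14t_j+\sum_{l<j}h_l\tr\chi(R_l)+\frac1{16}(m_2(0)-m_2(j))+o(1)$.
\end{itemize}
At the end of the long run we have, uniformly on $\Omega$, $m_2(j_1)=2+o(1)$ and
\begin{equation}\label{end}
z(P_{j_1})\sim\Bigl(\frac{2e}{\pi K}\Bigr)^{1/4}e^{-G_{j_1}/8}.
\end{equation}
\end{proposition}

\begin{proof}
We apply Theorem \ref{freedman} to $O(N^2)$ stopped processes and let $\Omega$ be the event that all its conclusions hold. The estimates below are valid on $\Omega$ for $j\ls j_*$.

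By Proposition \ref{step}(1),
\begin{align}
m_2(j)&=m_2(0)+\sum_{l<j}h_l\bigl(4-2m_2(l)+6m_3(l)\bigr)+\tO(\delta),\label{m2}\\
m_4(j)&=m_4(0)-4\sum_{l<j}h_l\bigl(m_4(l)-m_5(l)\bigr)+\tO(\delta).\label{m4}
\end{align}
Since $\norm{R_l}\ls1+\tO(\delta)$, we get $m_4(j)\ls m_4(0)+o(1)$. Since $6m_3\ls m_2+9m_4$, Gronwall's lemma then bounds $m_2$ in terms of $L$. For $j_T\ls l<j_*$ we have $m_5\ls m_4/6$, and (3) follows from (\ref{m4}). Part (4) follows from (\ref{m2}) and the identity $\frac18\tr R^2B=\tr\chi(R)+\frac18m_2-\frac38m_3$.

The map $\Theta_t$ sends the closed unit disc into itself. So for $0\ls t\ls T+1$ the functions $\phi(\Theta_t(q))$ are uniformly bounded on a fixed larger disc, and they vanish to third order at $0$. By Proposition \ref{step}(1), the process $l\mapsto\tr\phi(\Theta_{t_j-t_l}(R_l))$ has mean increments $\tO(h_l\delta)$. This proves (2). In the long run, (2) and (3) give $m_4(j)<6^{-4}$ for $j\gr j_T$, so $\norm{R_j}<1/6$.

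It remains to check the first three conditions in (\ref{regular}). Initially $\xi|S_{ab}|\ls\delta$, $V_a\ls\delta^2$ and $G\ls C$. We sum the increments $d_{ab}$ and $d_a$ of Proposition \ref{entries} up to the step at which one of their indices is removed. Note that $\sum_j1/M_j\ls1$. After $j_T$ we have $6\norm R\ls1$ and $\norm g_2\ls\norm x_2/5$, so the terms $(6\norm R-1)V_a$ and $-\norm x_2^2+\ip xg+\frac14\norm g_2^2$ in the mean increments are non-positive. Before $j_T$ they are at most $CV_a$ and $CG$. Theorem \ref{freedman} and Gronwall's lemma now give, with $C$ depending on $L$ and $T$,
\[
\xi|S_{ab}|\ls C\delta\ell^{9/2},\qquad V_a\ls C\delta^2\ell,\qquad G\ls C\ell^{9/2}.
\]
Thus $P_{j_*}$ is regular and $j_*=j_1$.

In the long run $t_{j_1}\gr\ell/2$. By (3), $|m_3|\ls\sqrt{m_2m_4}=o(1)$ during the second half of the time interval. So (\ref{m2}) gives $m_2(j_1)=2+o(1)$. Also $\norm{R_{j_1}}\lesssim\delta^{1/4}$.

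To prove (\ref{end}), drop the index $j_1$ and put $\beta_a=\sqrt{1+\xi x_a}$. Then $P$ is the Gram matrix of vectors $\sqrt{K/M}\beta_a\theta_a$ with $\theta_a\in S^{K-1}$, and
\[
\bar\beta:=\frac1M\sum_a\beta_a=1-\frac h8\norm x_2^2+\tO(h\delta).
\]
Let $\mu$ give mass $\mu_a=\beta_a/(M\bar\beta)$ to $\theta_a$. For $a\ne b$ we have $\ip{\theta_a}{\theta_b}=\xi A_{ab}/(\beta_a\beta_b)\lesssim\delta$. Moreover $M\gr cK^4$, $hK=1-K/M$ and $\norm Q_2^2\to3$. Hence the last two hypotheses of Proposition \ref{urysohn} hold.

For the first, put $\omega_a=\mu_a-\beta_a^2/M$ and $\tilde\omega_a=\omega_a/\beta_a^2$. Then $\omega\perp\one$, $\omega\lesssim\xi/M$ and $\tilde\omega-\omega\lesssim\delta\xi/M$. Since $\sum_a\beta_a^2\theta_a\theta_a^T=MI/K$,
\[
\EE s^2-\frac1K=\Bigl\lVert\sum_a\omega_a\theta_a\theta_a^T\Bigr\rVert_2^2
=\norm\omega_2^2+\xi^2\ip{\tilde\omega}{Q\tilde\omega}
\lesssim\frac hM+h^2(\norm R+\delta).
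\]
So this difference is $o(K^{-2})$, and Proposition \ref{urysohn} applies. Finally,
\[
z(P)=\binom MK^{-1/2}(KM)^{K/2}\,\bar\beta^K\,\frac{D(\mu)}{K!},
\]
where $\binom MK\sim M^K/K!$ and $\bar\beta^K\sim e^{-\norm x_2^2/8}\sim e^{-G/8}$.
\end{proof}

\section{Proof of Theorem \ref{formula}}

Let $r=N-n$ and $b_n=\max_{1\ls k\ls n}k^{1/4}z^*(k,k)\gr1$. We first prove the theorem with an error $o(b_n)$, and then show that $b_n$ is bounded.

\begin{proposition}\label{prelim}
For every incoherent sequence, $\FF(E)\ls e^{1/2}+o(1)$ and
\[
z(P_E)=\Bigl(\frac{2N}{\pi nr}\Bigr)^{1/4}\bigl(\FF(E)+o(b_n)\bigr).
\]
\end{proposition}

\begin{proof}
By (\ref{normQ}), $\norm Q\ls1+o(1)$. Passing to subsequences, we may assume one of the following:
\begin{itemize}
\item[(a)] $\norm x_2+\norm Q_2$ is bounded and the eigenvalues of $R$ are at most $1-c$;
\item[(b)] $\norm x_2+\norm Q_2$ is bounded and the largest eigenvalue of $R$ tends to $1$;
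\item[(c)] $\norm x_2\to\infty$, or $\norm x_2$ is bounded and $\norm Q_2\to\infty$.
\end{itemize}
By eigenvalue interlacing, $m_3\gr\tr Q^3-\norm Q^3\gr-1-o(1)$. Also $m_2\gr\norm Q_2^2-2\norm Q^2$. Thus (\ref{coercive}) gives the bound on $\FF$ and shows that $\FF\to0$ in case (c). Since $f(q)\to-\infty$ as $q\to1$, it also shows that $\FF\to0$ in case (b).

In cases (a) and (b) we run the process of \S3.2, with weights $\WW_j=\prod_{l<j}(1+\xi_l(x_l)_{i_l})^{1/2}$. Both $\WW_j^2$ and $\WW_jz(P_j)$ are martingales, the second by Proposition \ref{basic}(1). By Cauchy--Schwarz, $\EE\WW_{j_*}1_{\Omega^c}\ls e^{-c\ell^2}$, and so
\begin{equation}\label{repr}
z(P_E)=\EE\,\WW_{j_1}z(P_{j_1})1_\Omega+O(e^{-c\ell^2}).
\end{equation}
Below, $C$ and the constants in $O(e^{-T})$ do not depend on $T$.

\emph{Case (a).} Here $|\Theta_t(q)|\ls C|q|e^{-t}$ on the spectrum of $R_0$, so we may use the long run when $T$ is large. On this spectrum,
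\[
\int_0^\infty\chi(\Theta_t(q))\,dt=\int_0^q\frac{\chi(u)\,du}{u(1-u)}=-f(q)-\frac{q^2}{16}.
\]
In the sum in Proposition \ref{path}(4), use part (2) before $j_T$. After $j_T$, use part (3) and $|\tr\chi(R)|\ls C\sqrt{m_2m_4}$. We obtain, on $\Omega$,
\[
\Gamma_{j_1}=\frac14\log\frac{nr}{NK}-\tr f(R_0)-\frac18+O(e^{-T})+o(1).
\]
Let $Y_j=\WW_j\exp(\Gamma_j-G_j/8)$. Proposition \ref{step}(3) with $\lambda=1$ gives $\EE_jY_{j+1}=Y_j(1+\tO(h_j\delta))$ for $j<j_*$. Hence $\EE Y_{j_*}\sim e^{-G_0/8}$. Since $Y_{j_*}\ls\WW_{j_*}\exp(\ell^{3/2})$, the event $\Omega^c$ contributes $o(1)$ to this mean. Now (\ref{end}) and (\ref{repr}) give
\[
z(P_E)=\Bigl(\frac{2e}{\pi K}\cdot\frac{NK}{nr}\Bigr)^{1/4}
\exp\Bigl(\frac18-\frac{G_0}8+\tr f(R_0)+O(e^{-T})+o(1)\Bigr).
\]
Let $N\to\infty$ and then $T\to\infty$.

\emph{Case (b).} Use the short run. Put $\lambda_j=1-e^{(t_j-t_{j_1})/3}$ and
\[
Y_j=\WW_j\exp\Bigl(\frac18\sum_{l<j}\lambda_{l+1}h_l\tr R_l^2B_l-\frac{\lambda_jG_j}8\Bigr).
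\]
We have $(\lambda_j-\lambda_{j+1})G_j\ls(1-\lambda_{j+1})h_j\norm{x_j}_2^2$. So Proposition \ref{step}(3), with $\lambda=\lambda_{j+1}$, gives $\EE Y_{j_*}\ls1+o(1)$. On $\Omega$ we have $Y_{j_1}\gr\WW_{j_1}\exp(\Gamma_{j_1}-C)$, because $\lambda_{j_1}=0$ and $m_2$ is bounded.

Consider $\int_0^T\tr\chi(\Theta_t(R_0))\,dt$. The largest eigenvalue contributes $T\chi(1)+o(1)=T/2+o(1)$. The other positive eigenvalues contribute non-negative amounts. The negative ones contribute at least $-C$ in total, since for them $|\Theta_t(q)|\ls|q|e^{-t}$. Thus $\Gamma_{j_1}\gr3T/4-C$ on $\Omega$, and $\EE\WW_{j_1}1_\Omega\ls Ce^{-3T/4}$.

By (\ref{time}), the rank of $P_{j_1}$ is at least $ne^{-T}/3$. So $z(P_{j_1})\ls Ce^{T/4}b_nn^{-1/4}$ by Proposition \ref{basic}(2). Now (\ref{repr}) gives $z(P_E)\ls Ce^{-T/2}b_nn^{-1/4}$ for large $N$, and $T$ is arbitrary.

\emph{Case (c).} By Proposition \ref{basic}(2),(3), it suffices to find $J$ with $|J|=\lfloor n/2\rfloor$ and $H(\mu_P^J,\nu^J)\to0$, where $P=P_E$. For this we give a function of $F\cap J$ that distinguishes the two measures with probability tending to one. Let $\varsigma=\sqrt{nr}/N$ and $\eta_a=(1_{\{a\in F\}}-P_{aa})/\varsigma$.

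If $\norm x_2\to\infty$, choose $J$ with $\Lambda^2=\sum_{a\in J}x_a^2\to\infty$. The sum $\sum_{a\in J}x_a\eta_a$ has mean $0$ under $\mu_P$ and $-\Lambda^2$ under $\nu$. Under both measures, the covariance matrix of $(\eta_a)_{a\ls N}$ has non-positive off-diagonal entries and zero row sums, so its norm is bounded. The variances are therefore $O(\Lambda^2)$, and Chebyshev's inequality applies.

Otherwise choose $J$, by averaging, with $\Lambda=\norm{Q_J}_2\to\infty$. Let $Y=\sum_{a,b\in J}Q_{ab}\eta_a\eta_b$. By Stirling's formula, $\nu^J$ has bounded density with respect to the product of Bernoulli$(n/N)$ measures. It follows that $\EE_\nu Y^2=O(\Lambda^2)$. Under $\mu_P$ we have $\EE\prod_{a\in J'}\eta_a=\det A_{J'}$ for every set $J'$, so $\EE Y=-\Lambda^2$.

For distinct $a,b,c,d$, put $X_1=|A_{ab}A_{cd}|$ and $X_2=|A_{ac}A_{bd}|+|A_{ad}A_{bc}|$. Expanding the determinant gives $\operatorname{cov}(\eta_a\eta_b,\eta_c\eta_d)\ls X_2^2+2X_1X_2$. Summing over $J$, we have $\sum X_1^4\ls\Lambda^4$ and $\sum X_1^2X_2^2\ls4\tr Q_J^4=O(\Lambda^2)$. These terms thus contribute at most $C\Lambda^3$ to the variance of $Y$. Since $\eta_a^2$ is an affine function of $\eta_a$, we also have $\operatorname{cov}(\eta_a\eta_b,\eta_a\eta_c)\ls C(Q_{bc}+Q_{ab}Q_{ac})$. So the terms with repeated indices contribute at most $C\Lambda^2$. Chebyshev's inequality applies again.
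\end{proof}

The next proposition extends the reach of the formula to maximizers.

\begin{proposition}\label{maximizer}
There are integers $0\ls j=j(N)\ls\sqrt N$ such that projections attaining $z^*(n-j,r-j)$ form an incoherent sequence.
\end{proposition}

\begin{proof}
The numbers $z_j=z^*(n-j,r-j)$ are non-decreasing in $j$, and $cN^{-1/4}\ls z_j\ls1$ by (\ref{mean}). Hence $z_j\gr(1-N^{-1/3})z_{j+2}$ for some $j\ls\sqrt N$. Let $P$ attain $z_j$, and write $k=n-j$, $M=N-2j$. By Proposition \ref{basic}(3), $H(\mu_P^J,\nu^J)\gr1-N^{-1/3}$ for every pair $J=\{a,b\}$. The total variation distance between these measures is then $O(N^{-1/6})$. Thus
\[
P_{aa}=k/M+O(N^{-1/6}),\qquad P_{aa}P_{bb}-P_{ab}^2=(k/M)^2+O(N^{-1/6}),
\]
and so $P_{ab}=O(N^{-1/12})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
Apply Propositions \ref{maximizer} and \ref{prelim} with $r=n$. As $z^*(n,n)\ls z^*(n-j,n-j)$, they give $n^{1/4}z^*(n,n)\ls C+o(b_n)$. If $b_n$ were unbounded, this would fail for large $n$ at which the left side equals $b_n$. So $b_n$ is bounded, and the theorem follows from Proposition \ref{prelim} and (\ref{mean}).
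\end{proof}

\section{Proof of Theorem \ref{max}}

Only eigenvalues below $-0.65$ make positive contributions to $\tr f(R)$. We show that nothing is gained by having more than one of them. The first test matrix below is borrowed from work on the threshold rank of graphs \cite{BRS,BHSV}.

\begin{proposition}\label{spectral}
Let $Q$ be a symmetric matrix with non-negative entries and eigenvalues $1=\lambda_1>\lambda_2\gr\dots\gr\lambda_N$. Then $\sum_{j=2}^{N-1}f(\lambda_j)\ls0$.
\end{proposition}

\begin{proof}
Let $-t_1\ls\dots\ls-t_m$ be the eigenvalues below $-0.65$. We may assume $m\gr2$, and $t_1\ls1$ by the Perron--Frobenius theorem. By (\ref{psi}), it suffices to show that
\[
\Sigma:=\sum_{j\gr2,\ \lambda_j>0}\psi(\lambda_j)\gr\sum_{j=2}^mf(-t_j).
\]
Let $0\preceq W\preceq I$, and let $\omega_j\in[0,1]$ be the diagonal entries of $W$ in an eigenbasis of $Q$. We claim that for $0<a\ls b$,
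\begin{equation}\label{test}
\sum_{\lambda_j>0}\omega_j\lambda_j\gr a+1\ \text{ and }\ \sum_{\lambda_j>0}\omega_j\ls b+1
\quad\Longrightarrow\quad\Sigma\gr b\,\psi(a/b).
\end{equation}
Indeed, the tangent to $\psi$ at $a/b$ is $\kappa q-\kappa'$ with $\kappa\gr\kappa'\gr0$. By convexity,
\[
\Sigma\gr\sum_{j\gr2,\ \lambda_j>0}\omega_j(\kappa\lambda_j-\kappa')\gr\kappa a-\kappa'b+(1-\omega_1)(\kappa-\kappa')\gr b\,\psi(a/b).
\]
Let $v_1,\dots,v_N\in\R^m$ be the rows of the matrix whose columns are the last $m$ eigenvectors, so that $\sum v_iv_i^T=I$. The matrices $W$ below vanish on indices with $v_i=0$.

Suppose $m\gr3$. Let $W$ be the Gram matrix of the matrices $v_iv_i^T/\norm{v_i}_2$. Then $\tr W=m$, and $W\preceq I$ because $\sum_i\ip{Xv_i}{v_i}^2/\norm{v_i}_2^2\ls\norm X_2^2$ for all $X$. Let $t=0.65+u$ be the average of the $t_j$. By Cauchy--Schwarz,
\[
(mt)^2=\Bigl(\sum_{i,j}Q_{ij}\ip{v_i}{v_j}\Bigr)^2\ls\tr(QW)\sum_{i,j}Q_{ij}\norm{v_i}_2\norm{v_j}_2\ls m\tr(QW).
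\]
So (\ref{test}) applies with $a=mt^2-1$ and $b=m-1$. Here $a/b\gr(3t^2-1)/2\gr0.133+1.95u$, and therefore $\psi(a/b)\gr0.06u$. By (\ref{taylor}), $\sum_{j\gr2}f(-t_j)\ls0.06(m-1)u\ls\Sigma$.

Suppose $m=2$. Divide the plane into five equal sectors. For each sector containing a non-zero $v_i$, take the vector in $\R^N$ with entries $\norm{v_i}_2$ for $v_i$ in that sector and $0$ otherwise. Let $W$ be the projection onto the span of these vectors. Its entries are non-negative, so $\tr(QW)\gr0$, and $\tr W\ls5$. If $\phi_i$ is the angle between $v_i$ and the bisector of its sector, Cauchy--Schwarz gives
\[
\omega_{N-1}+\omega_N\gr\frac12\Bigl(\sum_i\norm{v_i}_2^2\cos\phi_i\Bigr)^2.
\]
Averaging the inner sum over rotations of the sectors, we find a position for which the right side is at least $2(\frac5\pi\sin\frac\pi5)^2>\frac74$. So (\ref{test}) applies with $a=\frac74t_2-1$ and $b=\frac94$. With $t_2=0.65+u$,
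\[
\Sigma\gr\frac94\,\psi\Bigl(\frac{0.55+7u}9\Bigr)\gr0.0006+0.016u+0.121u^2+0.15u^3.
\]
By (\ref{taylor}), $\Sigma-f(-t_2)\gr0.0006-0.011u+0.052u^2>0$.
\end{proof}

For the lower bound we construct projections whose entries have nearly prescribed absolute values. The last step of the construction adapts that of Steiner equiangular tight frames \cite{FMT}. We use three known facts.
\begin{itemize}
\item[(i)] For every rational $\alpha\in(0,1)$ there is a real projection with all diagonal entries equal to $\alpha$. This follows from the Schur--Horn theorem.
\item[(ii)] For every $m$, the ratio of consecutive Hadamard orders divisible by $m$ tends to $1$. Indeed, Paley's construction and Dirichlet's theorem give one such order $h_0$, and Kronecker products give all orders $h_02^a12^b$.
\item[(iii)] (R. M. Wilson \cite[Theorem 3]{Wilson}.) Fix $d$ and $k$. Let $p\equiv1\pmod d$ be a sufficiently large prime and let $\mathcal H$ be the subgroup of index $d$ in $\mathbb F_p^*$. Then there are $g_1,\dots,g_k\in\mathbb F_p$ whose differences $g_v-g_u$, $u<v$, lie in arbitrarily prescribed cosets of $\mathcal H$.
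\end{itemize}

\begin{proposition}\label{construct}
Let $0<\alpha<1/2$ be rational, let $t\in\{0,\rho\}$, and let $\eta>0$ be small. There is an incoherent sequence of projections of size $N_l\to\infty$ and rank $\alpha N_l$ such that $N_{l+1}/N_l\to1$, $x=0$ and $\tr f(R)=f(-t)+O(\sqrt\eta)$.
\end{proposition}

\begin{proof}
If $t=0$, start with a projection $P$ with constant diagonal $\alpha$, and give all indices one color. If $t=\rho$, start with $P=\frac12\left(\begin{smallmatrix}P'&P'\\P'&P'\end{smallmatrix}\right)$, where $P'$ is a projection with constant diagonal $2\alpha$, and give the two halves different colors. Let $q\in\{1,2\}$ be the number of colors. Put $\beta_{uv}=1-t$ if $u$ and $v$ have the same color, and $\beta_{uv}=1+t$ otherwise. A direct computation shows that, for every $u$ and every color class $\mathcal C$,
\begin{equation}\label{rows}
\sum_{v\in\mathcal C}Q_{uv}/\beta_{uv}=1/q.
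\end{equation}

\emph{Equalizing the non-zero entries.} For each set $J$ of indices, take an orthogonally normalized Hadamard matrix $H_J$ of order $h_J$. Let $O_u$ be the Kronecker product, over all $J$, of $H_J$ if $u\in J$ and of the identity of order $h_J$ otherwise. Replace $P$ by the projection with blocks $P_{uv}O_u^TO_v$, with the inherited coloring. This preserves the diagonal and (\ref{rows}). The non-zero entries of the new matrix $Q$ in block $(u,v)$ equal
\[
Q_{uv}\exp\Bigl(-\sum_J\operatorname{cut}_J(u,v)\log h_J\Bigr),
\]
where $\operatorname{cut}_J(u,v)$ indicates that $J$ separates $u$ from $v$.

The functions $\operatorname{cut}_J$ span all functions on unordered pairs, because $\operatorname{cut}_{\{u\}}+\operatorname{cut}_{\{v\}}-\operatorname{cut}_{\{u,v\}}$ is twice the indicator of $\{u,v\}$. Their sum is a positive constant. So we can solve for real values of $\log h_J$, add a large constant to all of them, and approximate using (ii). In this way we arrange that every non-zero entry of the new $Q$ is $(1+O(\eta))\beta_{uv}/D$, with $D\gr1/\eta$.

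Call the ordered pairs with $Q_{uv}\ne0$ \emph{arcs}, and let $m$ be the new size of a color class. By (\ref{rows}), the number of arcs with any given ordered pair of colors is at most an even integer $d=(1+O(\eta))mD/q$.

\emph{Filling in the zeros.} Take a large prime $p\equiv d+1\pmod{2d}$. Then $|\mathcal H|$ is odd, so $-1\notin\mathcal H$. By (iii), we can choose $g_u\in\mathbb F_p$ so that distinct arcs $(u,v)$ with the same ordered pair of colors have differences $g_v-g_u$ in distinct cosets. By (ii), we can choose $\mathcal H'\subset\mathcal H$ with $|\mathcal H'|\sim p/d$ such that $s=m|\mathcal H'|$ is a Hadamard order.

Form the direct sum of copies of $P$ indexed by $(a,b)\in\mathbb F_p\times\mathcal H'$. Place index $u$ of copy $(a,b)$ in the group labelled by the color of $u$ and the element $a+bg_u$. There are $qp$ groups of size $s$, so $N=qps=(1+O(\eta))Ds^2$. Within a group the matrix is $\alpha I$. Between two groups there is at most one non-zero entry, since the labels determine first the arc, then $b$, and then $a$.

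Now conjugate by a normalized Hadamard matrix of order $s$ in each group. The diagonal is unchanged. Each non-zero off-diagonal entry is spread evenly over its $s\times s$ block. The resulting projection has $x=0$ and $0\ls Q_{uv}\ls(1+O(\eta))\beta_{uv}/N$, so these projections are incoherent. Since $Q$ and $\beta/N$ both have row sums $1$,
\[
\norm{Q-\beta/N}_2^2\ls\frac CN\sum_{u,v}|Q_{uv}-\beta_{uv}/N|=O(\eta).
\]
The matrix $\Pi\beta\Pi/N$ has one eigenvalue $-t$, and its other eigenvalues vanish. Hence $\tr f(R)=f(-t)+O(\sqrt\eta)$. Finally, $N\sim qmp^2/d$, and the ratio of consecutive primes in our progression tends to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{max}]
For the upper bound, Propositions \ref{basic}(2) and \ref{maximizer} and Theorem \ref{formula} reduce the problem to showing that incoherent sequences satisfy
\[
\limsup\FF(E)\ls\exp\bigl(\tfrac38+\max\{0,f(-\rho)\}\bigr).
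\]
We may assume case (a) in the proof of Proposition \ref{prelim}, since otherwise $\FF\to0$. Then (\ref{square}) gives $\norm{Q-e_0e_0^T-R}_2\to0$ and $\norm Q\to1$. Let $\lambda_1\gr\dots\gr\lambda_N$ be the eigenvalues of $Q/\norm Q$. On compact subsets of $(-\infty,1)$ we have $|f(a)-f(b)|\ls C(|a|+|b|)|a-b|$. By the Hoffman--Wielandt inequality and Proposition \ref{spectral},
\[
\tr f(R)=\sum_{j\gr2}f(\lambda_j)+o(1)\ls f(\lambda_N)+o(1).
\]
The matrix $P_E\circ P_E$ is positive semidefinite. It equals $\frac{nr}{N^2}Q$ plus a diagonal matrix with entries $\alpha^2+o(1)$. Since also $\tr Q=0$, we get $-\rho-o(1)\ls\lambda_N\ls0$. By \S2.2, $f(\lambda_N)\ls\max\{0,f(-\rho)\}+o(1)$, which proves the upper bound.

For the lower bound, choose a rational $\alpha'<1/2$ near $\alpha$ and $t\in\{0,\alpha'/(1-\alpha')\}$. Take the first member of the sequence from Proposition \ref{construct} with rank $n'\gr n$ and corank $r'\gr r$. Both $n'/n$ and $r'/r$ are $1+O(|\alpha-\alpha'|)+o(1)$. By Proposition \ref{basic}(2) and Theorem \ref{formula},
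\[
z^*(n,r)\gr z^*(n',r')\gr\Bigl(\frac{2(n'+r')}{\pi n'r'}\Bigr)^{1/4}\exp\Bigl(\frac38+f(-t)-O(\sqrt\eta)-o(1)\Bigr).
\]
Divide by $(2N/(\pi nr))^{1/4}$. Then let $N\to\infty$, $\eta\to0$ and $\alpha'\to\alpha$, in this order.
\end{proof}

\begin{thebibliography}{99}
\bibitem{APS} R. Adamczak, P. Pivovarov and P. Simanjuntak, \emph{Limit theorems for the volumes of small codimensional random sections of $\ell_p^n$-balls}, Ann. Probab. 52 (2024), 93--126.
\bibitem{BRS} B. Barak, P. Raghavendra and D. Steurer, \emph{Rounding semidefinite programming hierarchies via global correlation}, FOCS 2011.
\bibitem{BH} A. Barvinok and J. A. Hartigan, \emph{Maximum entropy Gaussian approximations for the number of integer points and volumes of polytopes}, Adv. in Appl. Math. 45 (2010), 252--289.
\bibitem{BHSV} R.-D. Buhai, Y. Hua, D. Steurer and A. V\'ari-Kakas, \emph{Finding colorings in one-sided expanders}, FOCS 2025.
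\bibitem{CF} G. D. Chakerian and P. Filliman, \emph{The measures of the projections of a cube}, Studia Sci. Math. Hungar. 21 (1986), 103--110.
\bibitem{FMT} M. Fickus, D. G. Mixon and J. C. Tremain, \emph{Steiner equiangular tight frames}, Linear Algebra Appl. 436 (2012), 1014--1027.
\bibitem{Filliman} P. Filliman, \emph{Extremum problems for zonotopes}, Geom. Dedicata 27 (1988), 251--262.
\bibitem{Freedman} D. A. Freedman, \emph{On tail probabilities for martingales}, Ann. Probab. 3 (1975), 100--118.
\bibitem{Ivanov} G. Ivanov, \emph{Tight frames and related geometric problems}, arXiv:1804.10055.
\bibitem{KPT} Z. Kabluchko, J. Prochno and C. Th\"ale, \emph{A new look at random projections of the cube and general product measures}, Bernoulli 27 (2021); arXiv:1910.02676.
\bibitem{Lyons} R. Lyons, \emph{Determinantal probability measures}, Publ. Math. IH\'ES 98 (2003), 167--212.
\bibitem{McCullagh} P. McCullagh, \emph{An asymptotic approximation for the permanent of a doubly stochastic matrix}, arXiv:1205.5723.
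\bibitem{McMullen} P. McMullen, \emph{Volumes of projections of unit cubes}, Bull. London Math. Soc. 16 (1984), 278--280.
\bibitem{NT} P. Nayar and T. Tkocz, \emph{Extremal sections and projections of certain convex bodies: a survey}, in Harmonic Analysis and Convexity, De Gruyter, 2023.
\bibitem{PPZ} G. Paouris, P. Pivovarov and J. Zinn, \emph{A central limit theorem for projections of the cube}, Probab. Theory Related Fields 159 (2014), 701--719.
\bibitem{PTT} J. Prochno, C. Th\"ale and P. Tuchel, \emph{Limit theorems for the volume of random projections and sections of $\ell_p^N$-balls}, arXiv:2412.16054.
\bibitem{Schneider} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, 2nd ed., Cambridge University Press, 2014.
\bibitem{Wilson} R. M. Wilson, \emph{Cyclotomy and difference families in elementary abelian groups}, J. Number Theory 4 (1972), 17--47.
\bibitem{Zong} C. Zong, \emph{The cube: a window to convex and discrete geometry}, Cambridge University Press, 2006.
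\end{thebibliography}
\end{document}
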